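\documentclass[prc,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\begin{document}
\title{Order of the spin instabilities of a magnetic dipole fermion gas in large closed shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The instabilities of a closed shell of $N$ spin-1/2 fermions with magnetic dipole moment in a spherical harmonic trap are determined for large $N$. We use the Hartree-Fock theory with its exchange terms and without truncation of the single-particle space. For dipoles of any fixed nonzero size, the Rashba-like $J^P=1^-$ mode becomes unstable first, at a coupling proportional to $N^{-1/6}$. The other odd-parity modes follow in the order of $J$, with a relative spacing proportional to $N^{-1/6}$. The even-parity modes are delayed by a relative amount proportional to $N^{-1/9}$. The coefficients and the shape of the first unstable mode are obtained in closed form. For point dipoles with the contact term, the order known from $N=2$ is shown to fail. The closed shell then becomes unstable at the coupling $6.79\,N^{-1/2}$ in a mode of high angular momentum, while the Rashba-like mode is still stable.
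\end{abstract}
\maketitle

\section{Introduction}
Fermi gases of strongly magnetic atoms can be cooled to quantum degeneracy \cite{lu,chomaz}. The dipole-dipole interaction couples spin and orbital motion, and it can break the spin symmetry of an unpolarized gas. For uniform systems the magnetic and spin-orbit instabilities were studied by Fregoso and Fradkin \cite{ff}, Sogo {\it et al.} \cite{sogo} and Li and Wu \cite{li}.

The trapped gas was treated numerically by Tohyama \cite{toh}. For $N=2$ he found that the first Hartree-Fock (HF) instability is the Rashba-like mode $\bm\sigma\times\bm r$ with $J^P=1^-$, and that the $2^-$ and $1^+$ modes follow. He also obtained a Rashba-like HF solution for $N=70$, and he stated this order of instabilities for spherical closed shells in general. We know of no later determination of the order or of the thresholds for larger shells. Related work concerns spin textures of trapped gases with contact repulsion \cite{textures}, flux-closure textures of dipolar condensates \cite{flux}, and the splitting and overlap of oscillator shells in a contact mean field \cite{hm,super}.

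In this paper we determine the order analytically for all sufficiently large closed shells, comparing all particle-hole channels. The answer depends on the interaction at short distances. If the dipoles have a fixed size $a>0$, however small, the Rashba-like mode comes first and the $2^-$ mode second, and we obtain the threshold of each channel with fixed $J\ge1$. If $a=0$, which is the interaction of Ref.~\cite{toh}, the general statement is false, and we find the instability that occurs instead. The formulation and an asymptotic formula for the static response are given in Sec.~II, the thresholds are derived in Sec.~III, and Sec.~IV is a summary.

\section{Formulation}
\subsection{Hamiltonian}
In oscillator units ($\hbar=m=\omega=1$) the Hamiltonian is
\begin{equation}
H=\sum_i h_0(i)+\sum_{i<j}\sigma_i^\alpha\sigma_j^\beta V_{\alpha\beta}(\bm x_i-\bm x_j),\qquad h_0=\frac{p^2+x^2}{2}.
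\end{equation}
The Fourier transform of the interaction is
\begin{equation}
\tilde V_{\alpha\beta}(\bm q)=-4\pi C\,w(q)\left(\delta_{\alpha\beta}-\frac{q_\alpha q_\beta}{q^2}\right),\qquad w(q)=e^{-a^2q^2}.
\label{V}
\end{equation}
This is the magnetostatic energy of two moments $d\bm\sigma$ with Gaussian profiles. The coupling is $C=d^2/\omega\xi^3$, where $\xi$ is the oscillator length. For $a=0$ we recover the interaction of Ref.~\cite{toh},
\begin{equation}
V_{\alpha\beta}(\bm r)=-C\,\frac{3\hat r_\alpha\hat r_\beta-\delta_{\alpha\beta}}{r^3}-\frac{8\pi C}{3}\delta_{\alpha\beta}\delta^3(\bm r).
\label{point}
\end{equation}
With Eq.~(\ref{point}) the energy is unbounded below. Indeed, two polarized atoms placed head to tail and compressed to a size $\ell$ gain an energy of order $\ell^{-3}$ at a kinetic cost of order $\ell^{-2}$. Stability therefore means local stability throughout this paper, as it does in the random-phase approximation (RPA).

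The shell $j=0,1,\dots$ has energy $\epsilon_j=j+3/2$ and projector $\mathcal P_j$. We fill the shells $j\le n$ and put
\begin{equation}
\mu=n+2,\qquad k=\sqrt{2\mu},\qquad N=\frac{\mu(\mu^2-1)}{3}.
\end{equation}
Thus $k\simeq(24N)^{1/6}$ is both the central Fermi momentum and the radius of the cloud. The symbol $\lesssim$ denotes an inequality up to a constant independent of $n$, and $o(\cdot)$ refers to $n\to\infty$. For functions, $\|\cdot\|$ is the $L^2$ norm, $\|\cdot\|_p$ the $L^p$ norm and $\|\cdot\|_{H^s}$ the Sobolev norm.

\subsection{Ground state and particle-hole excitations}
A spin-saturated Slater determinant has the density matrix $\gamma=\mathcal P\otimes1$, where $\mathcal P$ projects on the occupied orbitals. Its direct potential vanishes, and its HF Hamiltonian is $h_0+\Sigma$ with
\begin{equation}
\Sigma=8\pi C\int\frac{d^3q}{(2\pi)^3}\,w(q)\,e^{i\bm q\cdot\bm x}\,\mathcal P\,e^{-i\bm q\cdot\bm x}.
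\label{Sigma}
\end{equation}
The closed-shell state is the spherical HF solution which develops from the filled oscillator shells as $C$ increases. It is constructed in Sec.~III.

Let $Y=(1-\gamma)Y\gamma$ be a particle-hole amplitude, $X=Y+Y^\dagger$, and $\bm m(\bm x)={\rm tr}\,\bm\sigma X(\bm x,\bm x)$, where tr is the spin trace. The rotation $e^{t(Y-Y^\dagger)}$ changes the energy by $t^2E_2+O(t^3)$, where $E_2=K+E_d+E_x$ and
\begin{align}
K&=\sum_{ph}(E_p-E_h)|Y_{ph}|^2,\qquad
E_d=-2\pi C\int\frac{d^3q}{(2\pi)^3}\,w\,|\tilde{\bm m}_T|^2,\\
E_x&=-\frac12\iint V_{\alpha\beta}(\bm x-\bm y)\,{\rm tr}\,[\sigma_\alpha X(\bm x,\bm y)\sigma_\beta X(\bm y,\bm x)]\,d^3x\,d^3y .
\end{align}
Here $E_p$ and $E_h$ are HF levels, and $\bm m_T$ is the transverse (divergence-free) part of $\bm m$.

The form $E_2$ is the RPA stability matrix \cite{thouless}. It is block diagonal in the total angular momentum $J$ and the parity $P$ of $Y$. A channel is stable if $E_2>0$ on it and unstable if $E_2$ takes a negative value. The threshold $C(J^P)$ is the infimum of the couplings at which the channel is unstable.

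\subsection{Static response of a closed shell}
Let $W$ be a Hermitian orbital operator with $\|W\|\lesssim1/k$. For a real function $\phi$ we define
\begin{equation}
\chi_W(\phi)=2\sum_{ph}\frac{|\langle p|\phi|h\rangle|^2}{E_p-E_h},
\end{equation}
where $p$ and $h$ are the eigenstates of $h_0+W$ above and below $\mu$. With $\mathcal H=(p^2+x^2)/2$, we also need the classical quantities
\begin{equation}
\nu(\bm x)=\frac{(k^2-x^2)_+^{1/2}}{2\pi^2},\qquad
\Pi(\phi)=\int\frac{d^3x\,d^3p}{(2\pi)^3}\,\delta(\mu-\mathcal H)\,\bar\phi^{\,2}.
\end{equation}
Here $\bar\phi$ is the average of $\phi$ over the orbit $\bm x\cos t+\bm p\sin t$. It vanishes for odd $\phi$. With $\nu_0=k/2\pi^2$ we have $0\le\Pi(\phi)\le\nu_0\|\phi\|^2$. Finally we put $A(\phi)=\int\min(x^2/k^2,1)\,\phi^2$.

We show that, for $\phi$ of definite parity,
\begin{equation}
\chi_W(\phi)=\int\nu\phi^2-\Pi(\phi)+R,\qquad
|R|\lesssim k^{-1/4}\left[\|\phi\|_{H^6}^2+kA(\phi)\right]+\eta_P\|\phi\|_{H^6}^2\ln k,
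\label{resp}
\end{equation}
where $\eta_P=0$ for odd $\phi$ and $\eta_P=1$ for even $\phi$. It is well known that conserved quantities make the response of an isolated system smaller than the isothermal one \cite{wilcox}; the term $\Pi$ is of this type. The point of Eq.~(\ref{resp}) is the bound on $R$. We use Laplace inversion of the Mehler kernel, as was done for densities in Ref.~\cite{brack}.

\subsubsection{Pure oscillator}
Take $W=0$ and $\|x\phi\|<\infty$. Let $T(s,s')={\rm Tr}\,\phi e^{-sh_0}\phi e^{-s'h_0}$, $\beta=s+s'$ and $b=2\sinh(\beta/2)$. Mehler's formula gives, in coordinate and in momentum space,
\begin{align}
T&=[2\pi(\sinh s+\sinh s')]^{-3/2}\left(\phi,\,e^{-\alpha x^2/2}e^{\kappa\nabla^2/2}e^{-\alpha x^2/2}\phi\right),
\label{Tx}\\
T&=\frac1{b^{3}}\iint\frac{d^3q\,d^3q'}{(2\pi)^6}\,\tilde\phi^*(\bm q)\tilde\phi(\bm q')
\exp\left[-\frac{(q^2+q'^2)\cosh\frac\beta2-2\bm q\cdot\bm q'\cosh\frac{s-s'}2}{2b}\right],
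\label{Tq}
\end{align}
where $\alpha=\tanh\frac s2+\tanh\frac{s'}2$ and $1/\kappa=1/\sinh s+1/\sinh s'$. The exponent in Eq.~(\ref{Tq}) equals $-(\bm q-\bm q')^2/4\alpha-(\bm q+\bm q')^2/4\alpha'$ with $\alpha'=\coth\frac s2+\coth\frac{s'}2$. Its real part is therefore nonpositive when ${\rm Re}\,s$ and ${\rm Re}\,s'$ are positive.

Put $\beta=1/\mu+i\tau$ and $S_{ij}={\rm Tr}\,\phi\mathcal P_i\phi\mathcal P_j$. Since $\int_{-\pi}^{\pi}(d\tau/2\pi)\,e^{\beta(\mu-\epsilon_j)}/b=\theta(\mu-\epsilon_j)$, we have
\begin{equation}
\chi_0=\int_{-\pi}^{\pi}\frac{d\tau}{2\pi}\,e^{\beta\mu}\,\frac\beta b\,(I-T_0),\qquad
I=\int_0^1T\big(u\beta,(1-u)\beta\big)\,du,\qquad T_0=\sum_jS_{jj}e^{-\beta\epsilon_j}.
\label{inv}
\end{equation}
The term $T_0$ removes the diagonal contributions from $I$. It is the average of $T(\beta/2-it,\beta/2+it)$ over $t$, and it vanishes for odd $\phi$.

The integrand of Eq.~(\ref{inv}) is periodic in $\tau$. By Eq.~(\ref{Tq}), the $r$th $\tau$ derivatives of $I$ and $T_0$ are $\lesssim|\beta|^{-3-2r}\|\phi\|_{H^6}^2$ for $r\le2$. We insert a smooth cutoff at $|\tau|\sim\tau_0=k^{-1/2}$. Two integrations by parts bound the discarded part by a constant times $\mu^{-2}\tau_0^{-6}\|\phi\|_{H^6}^2\lesssim k^{-1}\|\phi\|_{H^6}^2$.

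For $I$ we use Eq.~(\ref{Tx}). On the remaining range the three exponentials are contractions, $\alpha=\beta/2+O(|\beta|^3)$ and $|\kappa|\lesssim|\beta|$. We also have $|(f,(e^{\kappa\nabla^2/2}-1)g)|\le|\kappa|\,\|\nabla f\|\|\nabla g\|$. Hence
\begin{equation}
\left|\frac\beta b I-(2\pi\beta)^{-3/2}\int\phi^2e^{-\beta x^2/2}\right|\lesssim|\beta|^{-1/2}\|\phi\|_{H^1}^2+|\beta|^{3/2}\|x\phi\|^2.
\end{equation}
The $\tau$ integral of the right-hand side is $\lesssim k^{-1/4}(\|\phi\|_{H^1}^2+\|x\phi\|^2/k)$. The inverse Laplace transform of $(2\pi\beta)^{-3/2}e^{-\beta x^2/2}$ is $\nu(\bm x)$. The cutoff changes it by $O(k^{-5/4})$ for $x\le k/2$, as one integration by parts shows, and by $O(\tau_0^{-1/2})=O(k^{-7/4}x^2)$ for $x>k/2$.

For $T_0$ we introduce the classical correlation function
\begin{equation}
G_t(b;f,g)=\int\frac{d^3x\,d^3p}{(2\pi)^3}\,e^{-b\mathcal H}f(\bm x)\,g(\bm x\cos t+\bm p\sin t).
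\end{equation}
Its kernel in momentum space is $b^{-3}\exp[-(q^2+q'^2-2\bm q\cdot\bm q'\cos t)/2b]$. Comparison with Eq.~(\ref{Tq}) gives the exact relation
\begin{equation}
T(\beta/2-it,\beta/2+it)=G_t(b;\phi_\beta,\phi_\beta),\qquad\phi_\beta=e^{\frac14\tanh(\beta/4)\nabla^2}\phi.
\end{equation}
The kernel is bounded by $|b|^{-3}$. It is also a Gaussian convolution between two bounded multipliers, so its operator norm is $\lesssim|b\cos t|^{-3/2}$. Taking the smaller bound and averaging over $t$, we find
\[
|\bar G(b;f,g)|\lesssim|b|^{-2}\|f\|_{H^2}\|g\|_{H^2},\qquad|\partial_b\bar G(b;f,g)|\lesssim|b|^{-4}\|f\|_{H^4}\|g\|_{H^4}.
\]
Now $|b-\beta|\lesssim|\beta|^3$ and $\|\phi_\beta-\phi\|_{H^2}\lesssim|\beta|\,\|\phi\|_{H^4}$. Therefore $(\beta/b)T_0$ differs from $\bar G(\beta;\phi,\phi)$ by $O(|\beta|^{-1})\|\phi\|_{H^4}^2$, and the integral of this difference is $O(\ln k)\|\phi\|_{H^4}^2$. The inverse Laplace transform of $\bar G(\beta;\phi,\phi)$ is $\Pi(\phi)$, and two integrations by parts remove the cutoff as before.

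This proves Eq.~(\ref{resp}) for $W=0$, with $\|x\phi\|^2/k$ in place of $kA(\phi)$. The occupied density is at most $e^\mu e^{-h_0}(\bm x,\bm x)$, which is exponentially small for $x\ge2k$. We may thus cut $\phi$ off smoothly between $2k$ and $3k$. After this $\|x\phi\|^2\lesssim k^2A(\phi)$.

\subsubsection{Effect of $W$}
With $g_W=(h_0+W-\mu-i\eta)^{-1}$ we have $\chi_W=-\int(d\eta/2\pi)\,{\rm Tr}\,\phi g_W\phi g_W$. Because $\|g_0\|\le2$, the resolvent equation gives
\[
g_W-g_0=|g_0|B_1|g_0|,\qquad g_W=|g_0|^{1/2}B_2|g_0|^{1/2},
\]
with $\|B_1\|\lesssim\|W\|$ and $\|B_2\|\lesssim1$. We apply the Schwarz inequality to the trace and integrate over $\eta$. With $e_j=|\epsilon_j-\mu|$ this gives
\begin{equation}
|\chi_W-\chi_0|\lesssim\|W\|\sum_{ij}\frac{S_{ij}}{e_ie_j}.
\label{Z}
\end{equation}

We use two standard bounds \cite{thanga}. The first is $\mathcal P_j(\bm x,\bm x)\lesssim(j+1)^{1/2}$. The second is that the $j$th normalized Hermite function is $O(j^{-1/4})$ on $|x|\le\sqrt j$.

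The first bound gives $\sum_iS_{ij}\lesssim(j+1)^{1/2}\|\phi\|^2$. Hence the terms of the sum in Eq.~(\ref{Z}) with $\max(e_i,e_j)>k$ contribute $O(\ln k)\|\phi\|^2$.

Now let $e_j\le k$. A state in the shell $j$ is a sum of three orthogonal parts, in each of which one Cartesian coordinate carries at least $j/3$ quanta. The second bound then gives $\|1_{x\le L}\mathcal P_j\|^2\lesssim L/k$, and so $\int_{y\le L}|\mathcal P_j(\bm x,\bm y)|^2d^3y\lesssim L$. We split $\phi$ at $x=L$ and use the Schur test on the inner part. For $e_i,e_j\le k$ we obtain
\[
S_{ij}\lesssim L\|\phi\|^2+k^3A(\phi)/L^2 .
\]
With $L=k^{2/3}$, Eq.~(\ref{Z}) is $\lesssim k^{-1/3}(\ln k)^2[\|\phi\|^2+kA(\phi)]$. This completes the proof of Eq.~(\ref{resp}).

\section{Results}
\subsection{Dipoles of finite size}
We fix $a>0$ and put $C_0=\pi/4k$. For each fixed $J\ge1$ the thresholds are
\begin{align}
C(J^-)&=C_0\left[1+\frac{\sqrt2\,a}{k}\left(J+\frac32\right)+o(k^{-1})\right],
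\label{odd}\\
C(J^+)&=C_0\left[1+3\left(\frac{a}{2k}\right)^{2/3}+o(k^{-2/3})\right].
\label{even}
\end{align}
As lower bounds these formulas are uniform. Equation (\ref{odd}) bounds the thresholds of all odd channels with angular momentum at least $J$, and Eq.~(\ref{even}) bounds those of all even channels. The channels $0^\pm$ are stable for $C\le2C_0$. Thus, for every sufficiently large closed shell, the first instability has $J^P=1^-$ and the second has $J^P=2^-$.

At the first instability the smoothed magnetization $\bm B$, defined by $\tilde{\bm B}=w\tilde{\bm m}_T$, has the limiting shape
\begin{equation}
\bm B(\bm x)\propto\bm e\times\bm x\;\exp\left(-\frac{x^2}{2\sqrt2\,ak}\right),
\label{shape}
\end{equation}
where $\bm e$ is an arbitrary axis. This is a Rashba-like texture. Its radius is of order $\sqrt{ak}$, much less than the radius $k$ of the cloud. We now derive these statements.

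\subsubsection{Reduction to the static response}
Let $C\le2C_0$. By Eq.~(\ref{Sigma}), the map $\mathcal P\mapsto\Sigma$ is linear and has norm $O(1/k)$. The oscillator has a gap at $\mu$, so $\mathcal P\mapsto\theta(\mu-h_0-\Sigma)$ is a contraction in operator norm for large $n$. Its unique fixed point is the closed-shell state. It is invariant under rotations and parity.

Since $|V_{\alpha\beta}(\bm r)|\lesssim C$, we have $|E_x|\le s_0\sum|Y_{ph}|^2$ with $s_0=O(1/k)$. Let $K_\pm$ be the form $K$ for the one-body Hamiltonian $h_0+W_\pm$, where $W_\pm=\Sigma\pm s_0(1-2\mathcal P)/2$. Then $\|W_\pm\|\lesssim1/k$ and
\begin{equation}
K_-+E_d\le E_2\le K_++E_d.
\label{sandwich}
\end{equation}

For real transverse fields define $\|\bm B\|_w^2=\int d^3q\,|\tilde{\bm B}|^2/(2\pi)^3w$. This norm controls $\|\bm B\|_{H^6}$. The forms $\chi$, $\Pi$ and $A$ are summed over Cartesian components. The Schwarz inequality gives
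\begin{equation}
E_d=-2\pi C\sup_{\bm B}\frac{(\int\bm B\cdot\bm m)^2}{\|\bm B\|_w^2},\qquad
\sup_Y\frac{(\int\bm B\cdot\bm m)^2}{K_\pm}=4\chi_{W_\pm}(\bm B).
\label{dual}
\end{equation}
In both cases the maximizer lies in the same channel as the given quantity, with the parity defined by $\bm B(-\bm x)=P\bm B(\bm x)$. Thus a channel is stable if $8\pi C\sup\chi_{W_-}<1$ and unstable if $8\pi C\sup\chi_{W_+}>1$. The suprema run over the transverse fields of that channel with $\|\bm B\|_w=1$. There are no such fields for $J=0$, so these channels are stable.

For $\|\bm B\|_w=1$ we put
\begin{equation}
D(\bm B)=\int\frac{d^3q}{(2\pi)^3}(e^{a^2q^2}-1)|\tilde{\bm B}|^2+\int\left(1-\frac{\nu}{\nu_0}\right)B^2+\frac{\Pi(\bm B)}{\nu_0}.
\end{equation}
All three terms are nonnegative, and the second lies between $A/2$ and $A$. Equation (\ref{resp}) now reads
\begin{equation}
\chi_{W_\pm}(\bm B)/\nu_0=1-[1+O(k^{-1/4})]\,D(\bm B)+O(k^{-5/4})+O(\eta_Pk^{-1}\ln k).
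\label{D}
\end{equation}
Since $8\pi C_0\nu_0=1$, it remains to minimize $D$ in each channel.

\subsubsection{Odd-parity modes}
Here $\Pi=0$. We set $\bm x=\sqrt k\,\bm y$ and rescale $\bm B$ so that its $L^2$ norm is preserved. For a fixed field with Gaussian decay in momentum space and finite $\|y\bm B\|$, dominated convergence shows that $kD$ tends to
\begin{equation}
\mathcal D(\bm B)=\int\left(a^2|\nabla\bm B|^2+\tfrac12y^2B^2\right)d^3y.
\end{equation}
For any field, $kD\ge\int[a^2|\nabla\bm B|^2+\frac12\min(y^2,k)B^2]\,d^3y$. A sequence with bounded $kD$ therefore has a subsequence converging in $L^2$. The limit is normalized and transverse, and $\liminf kD\ge\mathcal D$ by lower semicontinuity. It follows that $\inf kD\to\min\mathcal D$ in a given channel, and also in any direct sum of odd channels.

In momentum space a transverse field of angular momentum $J$ is $f(q)\bm X_{JM}$ with parity $(-1)^J$, or $f(q)\,\hat{\bm q}\times\bm X_{JM}$ with parity $(-1)^{J+1}$. Here $\bm X_{JM}$ is the vector harmonic with $L=J$. The second field contains $L=J-1$ and $L=J+1$ with weights $(J+1)/(2J+1)$ and $J/(2J+1)$. The mean value of $L(L+1)$ is thus $J(J+1)$ for both fields, and in both cases
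\begin{equation}
\mathcal D=\int_0^\infty\left[\frac12|f'|^2+\frac{J(J+1)}{2q^2}|f|^2+a^2q^2|f|^2\right]q^2dq,\qquad\int_0^\infty|f|^2q^2dq=1.
\end{equation}
This is a radial oscillator of frequency $\sqrt2\,a$. Its minimum is $\sqrt2\,a(J+3/2)$, attained only at $f\propto q^Je^{-aq^2/\sqrt2}$. Together with Eq.~(\ref{D}), this proves Eq.~(\ref{odd}) and its uniform version.

Suppose now that $C$ has the value (\ref{odd}) with $J=1$, and that $Y\ne0$ in the $1^-$ channel has $E_2\le0$. By Eqs.~(\ref{sandwich}) and (\ref{dual}), the field $\tilde{\bm B}=w\tilde{\bm m}_T$ satisfies $8\pi C\chi_{W_-}(\bm B)\ge\|\bm B\|_w^2$. After normalization it is thus a minimizing sequence for $kD$. By the compactness above, it approaches the set of minimizers of $\mathcal D$ in $L^2$. This proves Eq.~(\ref{shape}).

The contact term is often omitted. This amounts to replacing $\delta_{\alpha\beta}$ by $\delta_{\alpha\beta}/3$ in Eq.~(\ref{V}). Then $\Sigma=0$, and $E_d$ is divided by three and acquires a positive longitudinal part, which vanishes in the $1^-$ channel. The same proof shows that the $1^-$ mode is again first, with $3C_0$ in place of $C_0$.

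\subsubsection{Even-parity modes}
Without $\Pi$, the $1^+$ mode would have the same threshold as the $1^-$ mode to order $1/k$. To evaluate $\Pi$ we use $\bm y=\bm x\cos t+\bm p\sin t$ and $c=\cos t$ as integration variables. Its kernel becomes
\[
\frac1{4\pi^4}\int_{-1}^1\frac{dc}{1-c^2}\,\delta\big(g(c)\big),\qquad g(c)=k^2(1-c^2)-x^2-y^2+2c\,\bm x\cdot\bm y.
\]
The two roots $c_\pm$ of $g$ obey $\sum_\pm(1-c_\pm)^{-1}=g'(1)/g(1)$ and $\sum_\pm(1+c_\pm)^{-1}=-g'(-1)/g(-1)$. The resulting two terms are equivalent on even functions, and we obtain
\begin{equation}
\Pi(\bm x,\bm y)=\frac{k^2-\bm x\cdot\bm y}{4\pi^4|\bm x-\bm y|^2\sqrt\Delta},\qquad\Delta=(k^2-\bm x\cdot\bm y)^2-k^2|\bm x-\bm y|^2.
\label{kernel}
\end{equation}
The kernel vanishes unless $x,y<k$ and $\Delta>0$. For $x,y\le k/2$ it equals $(4\pi^4|\bm x-\bm y|^2)^{-1}+O(k^{-2})$. For even functions supported in that ball, the bilinear form is therefore
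\begin{equation}
\Pi(f,g)=\Pi_0(f,g)+O(k^{-2})\|f\|_1\|g\|_1,\qquad\Pi_0(f,g)=\frac{(f,|q|^{-1}g)}{2\pi^2}.
\label{Pi0}
\end{equation}
We are led to the function $a^2q^2+1/kq$. Its minimum is $D_*=3(a/2k)^{2/3}$, at $q_*=(2a^2k)^{-1/3}$.

For the upper bound, take a transverse field $\bm B_0$ in the channel $J^+$ whose Fourier transform is smooth and supported in a thin shell around $q=1$. Put $\bm B\propto\bm B_0(q_*\bm x)$. Its part outside $x=k/2$ is smaller than any power of $1/k$. Moreover $A=O(k^{-4/3})$ and $\|\bm B\|_1^2=O(k)$. By Eq.~(\ref{Pi0}), $D/D_*$ is as close to one as we wish if the shell is thin and $n$ is large.

For the lower bound, let $\bm B$ be any even field with $\|\bm B\|_w=1$ and $D\lesssim k^{-2/3}$. Split it smoothly as $\bm B_1+\bm B_2$, with $\bm B_1$ supported in $x\le k/2$ and $\bm B_2$ in $x\ge k/4$. The bound on $D$ gives
\[
\|\bm B_1\|\to1,\qquad\|\bm B_2\|_{H^1}\lesssim k^{-1/3},\qquad\|x\bm B_1\|\lesssim k^{2/3},\qquad\Pi(\bm B_1)\lesssim k^{1/3}.
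\]
A function supported in $x\le L$ satisfies $\|f\|_1\lesssim L^{1/2}\|xf\|$. Hence $\|\bm B_1\|_1\lesssim k^{7/6}$, and Eq.~(\ref{Pi0}) gives $\Pi_0(\bm B_1)\lesssim k^{1/3}$. For small fixed $\varepsilon$, the weight of $\tilde{\bm B}_1$ on $q<\varepsilon q_*$ is consequently $O(\varepsilon)$.

Let $\bm B_L$ be $\bm B$ cut off smoothly at $x\sim L=k^{3/4}$, so that $\|\bm B_L-\bm B_1\|\lesssim k^{-1/12}$. Let $\zeta$ be a fixed smooth radial probability density of compact support. Define $\bm\psi$ by
\[
\tilde{\bm\psi}=(1-z)\tilde{\bm B}_L,\qquad z(q)=\tilde\zeta(q/\varepsilon^2q_*).
\]
Then $\bm\psi$ is supported in $x\lesssim L$, and $\|\bm\psi\|_1\lesssim L^{1/2}k^{2/3}=k^{25/24}$. Since $\Pi$ is a nonnegative form,
\begin{equation}
\Pi(\bm B)\ge2\Pi(\bm B_1,\bm\psi)-\Pi(\bm\psi)+2\Pi(\bm B_2,\bm\psi).
\end{equation}

In the first two terms we may replace $\Pi$ by $\Pi_0$ with an error $O(k^{5/24})$. Because $|1-z|/q\lesssim1/\varepsilon^2q_*$, we may then replace $\bm B_L$ by $\bm B_1$ with an error $O(k^{1/4})$.

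For the last term, let $x\lesssim L$ and $y\ge k/4$. The kernel (\ref{kernel}) is then $\lesssim k^{-2}(1-y^2/y_0^2)_+^{-1/2}$, where $y_0\simeq k$ depends on $\bm x$ and on the direction of $\bm y$. Its $L^{21/11}$ norm in $\bm y$ is $O(k^{-3/7})$. The Sobolev inequality gives $\|\bm B_2\|_{21/10}\lesssim k^{-1/3}$. By H\"older's inequality the last term is $O(k^{25/24-3/7-1/3})=o(k^{1/3})$.

We have shown that
\[
\frac{\Pi(\bm B)}{\nu_0}\ge\left(\bm B_1,\frac{1-z^2}{kq}\bm B_1\right)-o(k^{-2/3}).
\]
Here $z^2\le1$ everywhere and $z^2=O(\varepsilon)$ for $q\ge\varepsilon q_*$. Also $\|\nabla\bm B_1\|\le\|\nabla\bm B\|+O(1/k)$. Hence $D\ge[1-O(\varepsilon)]D_*-o(k^{-2/3})$, uniformly over the even fields. Letting $\varepsilon\to0$ after $n\to\infty$ proves Eq.~(\ref{even}).

The delay of the even modes is therefore caused by the absence of transitions within a shell. It is the large-$N$ form of the $2\omega$ excitation energy invoked in Ref.~\cite{toh}.

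\subsection{Point dipoles}
For $a=0$ the self-energy is the local potential $U=8\pi C\rho$, where $\rho(\bm x)=\mathcal P(\bm x,\bm x)$. We define
\begin{equation}
\lambda=\frac{4Ck^3}{3\pi},\qquad
F(y)=\frac1\pi\int_0^\pi\left(\frac{1-\sqrt{1-y^2}\cos\theta}{2}\right)^{3/2}d\theta\quad(0\le y\le1).
\end{equation}
By convexity of $t^{3/2}$, $F$ decreases strictly from $F(0)=4/3\pi$ to $F(1)=2^{-3/2}$. Let $\Omega(\sigma)$ be the maximum of $F(y)-F(y')$ over $|y-y'|\le\sigma$.

For fixed $\lambda$, fixed $0<\sigma\le1$ and large $n$, we show the following.
\begin{itemize}
\item[(i)] If $\lambda\Omega(\sigma)<1$, all channels with $J\le\sigma n$ are stable. If $\lambda\Omega(1)<1$, all channels are stable.
\item[(ii)] If $\lambda\Omega(\sigma)>1$, some odd channel with $J\le\sigma n$ is unstable.
\end{itemize}
All estimates below are uniform for bounded $\lambda$. The first instability thus occurs at
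\begin{equation}
C_c=\frac{3\pi}{4}\left(\frac4{3\pi}-2^{-3/2}\right)^{-1}\frac{1+o(1)}{\sqrt{24N}}\simeq\frac{6.79}{\sqrt N}.
\label{Cc}
\end{equation}
Since $\Omega(\sigma)<\Omega(1)$ for $\sigma<1$, the unstable mode has $J\ge[1-o(1)]n$. Since $\Omega(\sigma)\to0$ as $\sigma\to0$, we have $C(J^P)/C_c\to\infty$ for every fixed $J$. This includes the Rashba-like mode.

The splitting of the shells behind these statements was calculated in first order by Heiselberg and Mottelson \cite{hm}, and the overlap of shells was studied in Refs.~\cite{super}. To deduce the thresholds we must control the self-consistent levels at finite $\lambda$. We must also show that the residual interaction, with its singular tensor exchange, produces no earlier collective instability.

\subsubsection{Ground state}
In each partial wave $l$ we label the radial eigenstates of $h_0+U$ by $j=l,l+2,\dots$ and occupy those with $j\le n$. If $0\le U\le M\le\mu$, the min-max principle and the Feynman-Kac formula give
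\begin{equation}
\epsilon_j\le E_{jl}\le\epsilon_j+M,\qquad
e^{-\beta M}e^{-\beta h_0}(\bm x,\bm x)\le e^{-\beta(h_0+U)}(\bm x,\bm x)\le e^{-\beta h_0}(\bm x,\bm x).
\label{FK}
\end{equation}
With $\beta=1/\mu$ we find $\rho\lesssim k^3e^{-x^2/2k^2}$. Hence $8\pi C\rho\le c_1\lambda$ with an absolute constant $c_1$, and we may take $M=c_1\lambda$. The radial levels are simple, so the map $U\mapsto8\pi C\rho$ is continuous and compact on continuous radial potentials with $0\le U\le M$. Schauder's theorem gives a self-consistent solution. Any branch continuously connected to $C=0$ obeys the same bound $U\le M$. What follows applies to every such solution.

For $\beta=t/\mu$ with $t$ fixed, the two bounds on the heat kernel in Eq.~(\ref{FK}) agree asymptotically. The continuity theorem for Laplace transforms then shows that the orbitals below any energy $\mu+O(1)$ have the density $(k^2-x^2)_+^{3/2}/6\pi^2+o(k^3)$, uniformly in $\bm x$. Therefore
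\begin{equation}
U=\lambda(1-x^2/k^2)_+^{3/2}+o(1)
\label{U}
\end{equation}
uniformly, and any fixed number of shells next to the Fermi level has density $o(k^3)$.

We obtain the levels by the averaging method \cite{weinstein}. By Eq.~(\ref{U}), we may replace $U$ by a fixed smooth, compactly supported function of $x/k$ at the cost of an arbitrarily small error in the levels. Put $U(t)=e^{ith_0}Ue^{-ith_0}$. Fourier decomposition gives $\|[U(t),U(t')]\|\lesssim k^{-2}$.

Let $\bar U$ and $S$ be the averages of $U(t)$ and $(t-\pi)U(t)$ over $0\le t\le2\pi$. Then $i[S,h_0]=\bar U-U$, and
\[
e^{iS}(h_0+U)e^{-iS}=h_0+\bar U+O(k^{-2}).
\]
The operator $\bar U$ is diagonal in the oscillator basis, with elements $\langle jl|U|jl\rangle$. In that basis $x^2$ is tridiagonal. Its diagonal elements are $\epsilon_j$, and its off-diagonal elements are $\frac12\sqrt{(j-l+2)(j+l+3)}$. For bounded $j-n$ and $l/n\to y$, all moments of $x^2/k^2$ thus converge to those of $(1+\sqrt{1-y^2}\cos\theta)/2$ with $\theta$ uniformly distributed.

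The shifts are bounded and differ by $o(1)$ between neighboring $j$, so they do not reorder the levels of a partial wave. Uniformly in $l$ and for bounded $j-n$, we obtain
\begin{equation}
E_{jl}=\epsilon_j+\lambda F(l/n)+o(1),
\label{levels}
\end{equation}
where $F(y)=F(1)$ for $y>1$.

\subsubsection{Particle-hole excitations}
Let $K_0=\sum(j_p-j_h)|Y_{ph}|^2$. We show that, uniformly in $Y$,
\begin{equation}
|E_d|+|E_x|=o(1)\,K_0.
\label{small}
\end{equation}

Put $X_{\bm r}(\bm x)=X(\bm x,\bm x-\bm r)$. If $Y$ involves only holes of total density $\rho'$, the Schwarz inequality gives $\|X_{\bm r}\|^2\lesssim\|\rho'\|_\infty\sum|Y_{ph}|^2$. We split the holes into the last $m$ shells, which have density $o(k^3)$, and the rest, for which $\sum|Y_{ph}|^2\le K_0/m$. Since $m$ is arbitrary,
\begin{equation}
\sup_{\bm r}\|X_{\bm r}\|^2=o(k^3)K_0.
\label{Xr}
\end{equation}
As $C\lesssim k^{-3}$, this proves Eq.~(\ref{small}) for $E_d$ and for the contact part of $E_x$.

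For the tensor part we need continuity in $\bm r$. The occupied orbitals obey
\[
\varphi_h=(k^2-\nabla^2)^{-1}(2E_h+k^2-2U-x^2)\varphi_h .
\]
The gradient of the Yukawa kernel has $L^1$ norm $O(1/k)$. Minkowski's inequality and the Gaussian bound on $\rho$ then give $\sum_h|\nabla\varphi_h|^2\lesssim k^5$. On the particle side, the Hilbert-Schmidt norm of $\nabla Y$ satisfies $\|\nabla Y\|_{\rm HS}^2\le2\sum E_p|Y_{ph}|^2\lesssim k^2K_0$. We apply the first bound to $Y$ and the second, with $\rho\lesssim k^3$, to $Y^\dagger$. This gives
\begin{equation}
\|X_{\bm r}-X_0\|\lesssim r\,k^{5/2}K_0^{1/2}.
\label{Lip}
\end{equation}

We split the integral over $\bm r=\bm x-\bm y$ at $r=R_0/k$. Outside this radius we use $|V_{\alpha\beta}|\lesssim Ck^3/R_0^3$ and $\int\|X_{\bm r}\|^2d^3r\le2K_0$. Inside it the tensor has zero angular average, so we may subtract the value of the trace at $\bm r=0$ and use Eqs.~(\ref{Xr}) and (\ref{Lip}). The tensor exchange is therefore $\lesssim Ck^3[R_0^{-3}+R_0\,o(1)]K_0$. Letting $R_0\to\infty$ after $n\to\infty$ proves Eq.~(\ref{small}).

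It remains to examine $K$. If $j_p-j_h>2M$, Eq.~(\ref{FK}) gives $E_p-E_h\ge(j_p-j_h)/2$. For the other pairs we use Eq.~(\ref{levels}). In a channel with $J\le\sigma n$ we have $|l_p-l_h|\le\sigma n+1$, and so
\[
E_p-E_h\ge j_p-j_h-\lambda\Omega(\sigma)-o(1).
\]
With $\Omega(1)$ this bound holds in every channel. If $\lambda\Omega(\sigma)<1$, it follows that $K\ge cK_0$ with $c>0$ independent of $n$. Together with Eq.~(\ref{small}), this proves (i).

If $\lambda\Omega(\sigma)>1$, choose $y<y'$ with $y'-y<\sigma$ and $\lambda[F(y)-F(y')]>1$. Couple a hole with $j_h=n$ and $l_h\simeq yn$ to a particle with $j_p=n+1$ and $l_p\simeq y'n$, with total $J=l_p-l_h$. This odd-parity amplitude has $K\le-cK_0$, so $E_2<0$. This proves (ii).

\section{Summary}
The HF instabilities of large closed shells of a trapped magnetic dipole fermion gas were determined. For dipoles of fixed size, the Rashba-like mode was proved to become unstable first in every sufficiently large shell. The thresholds are given by Eqs.~(\ref{odd}) and (\ref{even}) and the texture by Eq.~(\ref{shape}). The order $1^-$, $2^-$, $1^+$ found for $N=2$ in Ref.~\cite{toh} persists, but every fixed odd channel with $J\ge3$ now also precedes the $1^+$ mode. For point dipoles with the contact term, this order was disproved for large $N$. The first instability then has high angular momentum and occurs at the coupling (\ref{Cc}).

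The difference comes from the self-energy. For $a>0$ it is still small at $C\sim N^{-1/6}$, whereas for $a=0$ it closes the shell gap already at $C\sim N^{-1/2}$. The limits $a\to0$ and $N\to\infty$ therefore do not commute.

The results are asymptotic. We have not estimated the particle number at which they set in, and they do not conflict with the small-$N$ calculations of Ref.~\cite{toh}. The limit at fixed $a$ is one in which the dipole size exceeds the interparticle distance; gases with $ka\ll1$ are better described by the point-dipole case. We have treated only local stability within the HF theory. The order of the instabilities for point dipoles without the contact term, and the effect of ground-state correlations at large $N$, remain open.

\begin{thebibliography}{99}
\bibitem{lu} M. Lu, N. Q. Burdick, and B. L. Lev, Phys. Rev. Lett. {\bf 108}, 215301 (2012).
\bibitem{chomaz} L. Chomaz {\it et al.}, Rep. Prog. Phys. {\bf 86}, 026401 (2023).
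\bibitem{ff} B. M. Fregoso and E. Fradkin, Phys. Rev. Lett. {\bf 103}, 205301 (2009).
\bibitem{sogo} T. Sogo, M. Urban, P. Schuck, and T. Miyakawa, Phys. Rev. A {\bf 85}, 031601(R) (2012).
\bibitem{li} Y. Li and C. Wu, Phys. Rev. B {\bf 85}, 205126 (2012).
\bibitem{toh} M. Tohyama, {\it Magnetization and collective excitations of a magnetic dipole fermion gas}, arXiv:1306.2078.
\bibitem{textures} I. Berdnikov, P. Coleman, and S. H. Simon, arXiv:0805.3693; L. J. LeBlanc, J. H. Thywissen, A. A. Burkov, and A. Paramekanti, arXiv:0903.5343.
\bibitem{flux} S. Yi and H. Pu, Phys. Rev. Lett. {\bf 97}, 020401 (2006); Y. Kawaguchi, H. Saito, and M. Ueda, Phys. Rev. Lett. {\bf 97}, 130404 (2006).
\bibitem{hm} H. Heiselberg and B. Mottelson, Phys. Rev. Lett. {\bf 88}, 190401 (2002).
\bibitem{super} Y. Yu, M. \"Ogren, S. \AA berg, S. M. Reimann, and M. Brack, arXiv:cond-mat/0502096; M. \"Ogren and H. Heiselberg, arXiv:0704.0385.
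\bibitem{thouless} D. J. Thouless, Nucl. Phys. {\bf 21}, 225 (1960).
\bibitem{wilcox} R. M. Wilcox, Phys. Rev. {\bf 174}, 624 (1968).
\bibitem{brack} M. Brack and M. V. N. Murthy, arXiv:cond-mat/0211156.
\bibitem{thanga} S. Thangavelu, {\it Lectures on Hermite and Laguerre Expansions} (Princeton University Press, Princeton, 1993), Secs. 1.5 and 3.2.
\bibitem{weinstein} A. Weinstein, Duke Math. J. {\bf 44}, 883 (1977).
\end{thebibliography}
\end{document}
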